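\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand\e\varepsilon
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{{\mathbb D^2}}
\newcommand\F{\mathcal F}
\newcommand\Z{\mathcal Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\allowdisplaybreaks

\begin{document}

\title[A short construction of large conformal metrics]{A short construction of large conformal metrics with prescribed curvatures on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Battaglia, Medina and Pistoia on the problem
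$$\begin{cases}-\Delta u=2K_\e e^u&\hbox{in}\;\D,\\
\partial_\nu u+2=2h_\e e^\frac u2&\hbox{on}\;\partial\D,\end{cases}$$
which provides solutions blowing up at a boundary point as $\e\to0$. The reduced equation is obtained from the mean value property and one explicit integral. The data are only of class $C^2$, and one of the original assumptions is removed. We also correct two points of the original statement, and show by examples that both corrections are necessary.
\end{abstract}


\maketitle

\section{Introduction}

The problem of realizing a given function as the Gaussian curvature of a conformal metric has a long history, see Kazdan and Warner \cite{kw} and, for the sphere, Chang and Yang \cite{cy87}. On a surface with boundary one can assign the geodesic curvature at the same time. On the unit disk $\D\subset\C$, the metric $e^u|dz|^2$ has Gaussian curvature $K$ and geodesic curvature $h$ exactly when
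\begin{equation}\label{p0}
\begin{cases}-\Delta u=2Ke^u&\hbox{in}\;\D,\\
\partial_\nu u+2=2he^\frac u2&\hbox{on}\;\partial\D.\end{cases}
\end{equation}
Solutions of \eqref{p0} were found by Cruz-Bl\'azquez and Ruiz \cite{cr} for symmetric curvatures, by Ruiz \cite{r} through degree theory, and by L\'opez-Soriano, Reyes-S\'anchez and Ruiz \cite{lrr} for negative $K$. The loss of compactness was described by Jevnikar, L\'opez-Soriano, Medina and Ruiz \cite{jlmr}. They showed that a blowing-up sequence with bounded area and length concentrates at one boundary point, which is critical for
$$\varphi:=H+\sqrt{H^2+K},$$
where $H$ is the harmonic extension of $h$.

Conversely, Battaglia, Medina and Pistoia \cite[Theorem 1.1]{bmp} built solutions blowing up at such a point, for generic perturbations of $K$ and $h$. Their proof, the only one we know of, is a Lyapunov--Schmidt reduction with three parameters, resting on a long series of expansions of singular integrals. The same scheme was later applied to the case $K=0$ in \cite{bmp2} and to nearly constant curvatures in \cite{bcp}. Our purpose is to give a short and self-contained proof of their theorem.\\

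We begin with the assumptions. Vectors of $\R^2$, gradients included, are regarded as complex numbers, and $\langle\cdot,\cdot\rangle$ is the real scalar product. We write $z=re^{i\theta}$ and $h'=dh/d\theta$. Let $K,G\in C^2(\overline\D)$ and $h,I\in C^2(\partial\D)$, and set
$$K_\e:=K+\e G,\qquad h_\e:=h+\e I,\qquad\varphi_\e:=H_\e+\sqrt{H_\e^2+K_\e},$$
with $H_\e$ the harmonic extension of $h_\e$. At the concentration point $1\in\partial\D$ we suppose
\begin{gather}
\label{pos}h(1)^2+K(1)>0,\qquad\varphi(1)>0,\\
\label{crit}\nabla K(1)+2\varphi(1)\nabla H(1)=0,\qquad G(1)=I(1)=0.
\end{gather}
The first equation in \eqref{crit} says that $\nabla\varphi(1)=0$. Recall that on $\partial\D$
$$\partial_\nu H(z)=(-\Delta)^\frac12h(z)=\frac1\pi\,\mathrm{p.v.}\int_{\partial\D}\frac{h(z)-h(w)}{|z-w|^2}|dw|.$$
The principal value $(-\Delta)^\frac12h'(1)$ enters the hypotheses of \cite{bmp}, and so it is always understood to exist. Then $\nabla H$ is differentiable at $1$. This is clear if $h''$ is H\"older continuous, and Lemma \ref{diff} covers the general case. We define $\alpha=\alpha_1+i\alpha_2$ and $\beta=\beta_1+i\beta_2$ by
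\begin{equation}\label{ab}
\begin{aligned}
\alpha_1&:=\partial_{12}K(1)+2\varphi(1)\partial_{12}H(1)=\partial_{r\theta}K(1)+2\varphi(1)(-\Delta)^\frac12h'(1),\\
\alpha_2&:=\partial_{22}K(1)+2\varphi(1)\partial_{22}H(1)=\partial_{\theta\theta}K(1)+2\varphi(1)h''(1),\\
\beta_1&:=\partial_1G(1)+2\varphi(1)(-\Delta)^\frac12I(1),\qquad\beta_2:=\partial_2G(1)+2\varphi(1)I'(1).
\end{aligned}
\end{equation}
The Cartesian and polar expressions agree because $1$ is a critical point of $K+2\varphi(1)H$. Up to a common positive factor, $\alpha$ and $\beta$ are $\partial_2\nabla\varphi(1)$ and $\partial_\e\nabla\varphi_\e(1)|_{\e=0}$. The {\it non-degeneracy} and {\it transversality} conditions are
\begin{equation}\label{nondeg}
\Delta K(1)+4|\nabla H(1)|^2\ne0,\qquad\alpha_2\ne0,\qquad\alpha_2\beta_1\ne\alpha_1\beta_2.
\end{equation}
They allow us to set
$$\kappa:=\frac{\varphi(1)\left(\Delta K(1)+4|\nabla H(1)|^2\right)}{\sqrt{h(1)^2+K(1)}},\qquad s_0:=-\frac{\beta_2}{\alpha_2},\qquad d_0:=\frac{\alpha_2\beta_1-\alpha_1\beta_2}{\kappa\alpha_2}\ne0.$$
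Finally, for $a\in\D$ let
$$f_a(z):=\frac{z+a}{1+\overline az},\qquad T_au:=u\circ f_a+2\log|f_a'|,\qquad V_0(z):=2\log\frac{2\varphi(1)}{\varphi(1)^2+K(1)|z|^2}.$$

\begin{theorem}\label{main}
Assume \eqref{pos}, \eqref{crit} and \eqref{nondeg}. For every sufficiently small $\e$ with $\e d_0>0$, the problem
\begin{equation}\label{p}
\begin{cases}-\Delta u=2K_\e e^u&\hbox{in}\;\D,\\
\partial_\nu u+2=2h_\e e^\frac u2&\hbox{on}\;\partial\D\end{cases}
\end{equation}
has a solution $u_\e$, and $u_\e$ blows up at $1$, and only there, as $\e\to0$. Moreover, there are points $a_\e=(1-\delta_\e)\xi_\e$, with $\xi_\e\in\partial\D$ and
\begin{equation}\label{rates}
\delta_\e=(d_0+o(1))\frac\e{\log\frac1{|\e|}},\qquad\xi_\e=1+is_0\e+o(|\e|),
\end{equation}
such that, in $H^1(\D)$,
\begin{align}
\label{est1}T_{a_\e}u_\e-V-W&=O\left(\frac{|\e|}{\log\frac1{|\e|}}\right),\\
\label{est2}T_{a_\e}u_\e-V_0&=O\left(\frac{|\e|}{\log\frac1{|\e|}}+|\nabla H(1)||\e|\right).
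\end{align}
Here $V$ and $W$ are the explicit functions \eqref{VW} below, taken at $a=a_\e$.
\end{theorem}

We compare this with \cite[Theorem 1.1]{bmp}, as stated in the arXiv version. The further assumption $2K(1)+\varphi(1)h(1)\ne0$ made there is not needed. If $\nabla H(1)=0$, Theorem \ref{main} contains that statement word for word. If $\nabla H(1)\ne0$, the statement has to be corrected in two places.
\begin{enumerate}
\item In \cite{bmp}, estimate \eqref{est2} is stated without the term $|\nabla H(1)||\e|$. In that form it fails for every family of solutions as soon as $\nabla H(1)\ne0$, see Proposition \ref{sharp}. The estimate which corresponds to the construction in \cite{bmp} is \eqref{est1}, see Remark \ref{compare}.
\item Transversality is given in \cite{bmp} in two forms, presented as equivalent. One is the linear independence of $\partial_2\nabla\varphi$ and $\partial_\e\nabla\varphi_\e$, which is our condition. The other, like the condition playing the role of $\alpha_2\ne0$, combines the Cartesian derivatives $\partial_{12}K,\partial_{22}K$ with $(-\Delta)^\frac12h',h''$. These must be read in one system of coordinates, as in \eqref{ab}. With the mixed reading the solutions need not exist, see Example \ref{ex}.
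\end{enumerate}

We now describe the proof. As in \cite{bmp}, we take $v=T_au$ as the unknown. Writing $\widetilde K:=K_\e\circ f_a$ and $\widetilde h:=h_\e\circ f_a$, problem \eqref{p} becomes
\begin{equation}\label{pv}
\begin{cases}-\Delta v=2\widetilde Ke^v&\hbox{in}\;\D,\\
\partial_\nu v+2=2\widetilde he^\frac v2&\hbox{on}\;\partial\D.\end{cases}
\end{equation}
For $a$ near $1$ the new curvatures are almost constant in $L^2$. On the sphere this point of view is due to Chang and Yang \cite{cy87,cy91}. From \cite{bmp} we also take the idea of adding a harmonic correction to the radial profile, and the final scaling of the parameters. Three changes shorten the argument.

First, we freeze the curvatures at the {\it interior} point $a=f_a(0)$, instead of at a boundary point. The first order terms of the reduced equation are then given exactly by the mean value property. We put
$$K_*:=K_\e(a),\qquad h_*:=H_\e(a),\qquad m:=\sqrt{h_*^2+K_*},\qquad\lambda:=h_*+m=\varphi_\e(a),$$
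and, with the principal branch of the logarithm,
\begin{equation}\label{VW}
\boxed{V(z):=2\log\frac{2\lambda}{\lambda^2+K_*|z|^2},\qquad W(z):=\frac2m\left\langle\nabla H_\e(a),\frac{1-|a|^2}{\overline a}\log(1+\overline az)\right\rangle.}
\end{equation}

Second, we measure the main boundary error by the $L^2(\D)$ norm of its harmonic extension. In this norm only the linear part of $H_\e$ at $a$ matters, which is why $W$ has a closed form. Both logarithmic terms of the reduced equation then come from the single integral \eqref{mu}.

Third, the linearized problem is non-degenerate on radial functions. We can therefore work in the whole of $H^1(\D)$ and apply the implicit function theorem at one point. The third parameter of \cite{bmp} disappears, together with the assumption it required.\\

Section \ref{s2} estimates the error of $V+W$. Sections \ref{s3} and \ref{s4} solve \eqref{pv} up to a two-dimensional term, which is computed in Section \ref{s5} and made to vanish in Section \ref{s6}. The Appendix contains the differentiability lemma for $C^2$ data, and the proof that the two corrections are necessary.

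\medskip

\section{The ansatz and its error}\label{s2}

In Sections \ref{s2}--\ref{s5} we only assume \eqref{pos}. The parameters $\e$ and $a=(1-\delta)\xi\in\D$, $\xi=e^{i\eta}$, are independent, and the symbols $O,o$ refer to the limit $(a,\e)\to(1,0)$. We denote by $\|\cdot\|$ the norm of $H^1=H^1(\D)$, by $\|\cdot\|_*$ the dual norm, and we let $|\zeta|_p:=\|\zeta\|_{L^p(\D)}+\|\zeta\|_{L^p(\partial\D)}$.

We use the following standard facts, where $1\le p<\infty$. The embeddings of $H^1$ into $L^p(\D)$ and $L^p(\partial\D)$ are compact. The Moser--Trudinger inequalities \cite{cy88,ll} state that, for some $\gamma>0$, $|e^{\gamma\zeta^2}|_1$ is bounded on $\{\|\zeta\|\le1\}$. Consequently $v\mapsto e^v$ is of class $C^1$, and bounded on bounded sets, from $H^1$ into both $L^p$ spaces. By Schauder estimates, $H_\e$ is bounded in $C^{1,\frac12}(\overline\D)$.

Since $\lambda^2+K_*=2\lambda m>0$ and $\lambda^2-K_*=2\lambda h_*$, the function $V$ is smooth on $\overline\D$, tends smoothly to $V_0$, and satisfies
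\begin{equation}\label{eqV}
-\Delta V=2K_*e^V\quad\hbox{in}\;\D,\qquad e^\frac V2=\frac1m,\quad\partial_\nu V+2=\frac{2h_*}m\quad\hbox{on}\;\partial\D.
\end{equation}
For $v\in H^1$ let
$$c(v):=\frac1\pi\int_{\partial\D}vz\in\C,$$
so that $\langle c(v),z\rangle$ is the projection of $v|_{\partial\D}$ on the span of $\cos\theta,\sin\theta$. We add this term to the boundary condition in \eqref{pv}, that is, we define $\F:H^1\to(H^1)^*$ by
$$\F(v)[\zeta]:=\int_\D\left(\langle\nabla v,\nabla\zeta\rangle-2\widetilde Ke^v\zeta\right)+\int_{\partial\D}\left(2-2\widetilde he^\frac v2+\langle c(v),z\rangle\right)\zeta.$$
This is Schmidt's classical device for removing a kernel, see \cite{vt}. A zero of $\F$ with $c(v)=0$ is a weak solution of \eqref{pv}, hence a classical one by elliptic regularity. From \eqref{eqV} and $c(V)=0$ we get
\begin{equation}\label{Fphi}
\begin{split}
\F(V+\phi)[\zeta]={}&\int_\D\langle\nabla\phi,\nabla\zeta\rangle-2\int_\D\left(\widetilde Ke^\phi-K_*\right)e^V\zeta\\
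&-\frac2m\int_{\partial\D}\left(\widetilde he^\frac\phi2-h_*\right)\zeta+\int_{\partial\D}\langle c(\phi),z\rangle\zeta.
\end{split}
\end{equation}

All the errors will be expressed through the function
$$q(z):=\frac{1-|a|^2}{1+\overline az},\qquad\hbox{which satisfies}\qquad f_a(z)=a+zq(z).$$
In particular, the functions
$$k:=K_\e\circ f_a-K_*,\qquad g:=H_\e\circ f_a-h_*$$
are $O(|q|)$ on $\overline\D$, and $g$ is harmonic.

\begin{lemma}\label{lq}
We have $\|q\|_{L^{3/2}(\D)}=O(\delta)$, $\int_\D|q|^3=O(\delta^2)$ and
\begin{equation}\label{mu}
\mu:=\int_\D|q|^2=(4\pi+o(1))\,\delta^2\log\frac1\delta.
\end{equation}
If $\chi$ has bounded Lipschitz constant, then
\begin{equation}\label{conc}
\int_\D|q|^2\chi=\chi(-\xi)\mu+O(\delta^2).
\end{equation}
\end{lemma}

\begin{proof}
Expanding $q$ in a geometric series gives
$$\mu=\pi(1-|a|^2)^2\sum_{n\ge0}\frac{|a|^{2n}}{n+1}=\pi\frac{(1-|a|^2)^2}{|a|^2}\log\frac1{1-|a|^2},$$
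whence \eqref{mu}. On $\overline\D$ we have
\begin{equation}\label{den}
|1+\overline az|=|\xi+(1-\delta)z|\ge\max\{\delta,|z+\xi|-\delta\}\ge\frac{\delta+|z+\xi|}3,
\end{equation}
so $|q|\le6\delta/(\delta+|z+\xi|)$. Integration in polar coordinates around $-\xi$ yields the first two bounds. It also yields $\int_\D|z+\xi||q|^2=O(\delta^2)$, which implies \eqref{conc}.
\end{proof}

\begin{lemma}\label{lw}
The function $W$ is harmonic, $W(0)=0$, $W\to0$ uniformly, and for every $p<\infty$
\begin{equation}\label{wp}
|W|_p=O(\delta),\qquad|\nabla W|=\frac2m|\nabla H_\e(a)||q|.
\end{equation}
Moreover, for all $\zeta\in H^1$,
\begin{equation}\label{key}
\frac2m\int_{\partial\D}g\zeta=\int_\D\langle\nabla W,\nabla\zeta\rangle+O(\delta\|\zeta\|).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{den}, $|W|\le C\delta\log\frac6{\delta+|z+\xi|}$, which gives the uniform and the $L^p$ bounds. The holomorphic function in the definition of $W$ has derivative $q$. This gives the formula for $|\nabla W|$, and also $\partial_\nu W=\frac2m\langle\nabla H_\e(a),zq\rangle$. Hence the difference between the two integral terms in \eqref{key} is $\frac2m\int_{\partial\D}R\zeta$, where
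$$R:=H_\e(a+zq)-H_\e(a)-\langle\nabla H_\e(a),zq\rangle=O\big(|q|^\frac32\big).$$
By Lemma \ref{lq}, $\|R\|_{L^2(\D)}=O(\delta)$. Let $R_n,\zeta_n$ be the Fourier coefficients of the traces of $R,\zeta$. As $R$ is harmonic, $\|R\|_{L^2(\D)}^2=\pi\sum|R_n|^2/(|n|+1)$, while $\sum(|n|+1)|\zeta_n|^2\le C\|\zeta\|^2$ by the trace theorem. The Cauchy--Schwarz inequality gives
\begin{equation}\label{dual}
\left|\int_{\partial\D}R\zeta\right|\le C\|R\|_{L^2(\D)}\|\zeta\|,
\end{equation}
and \eqref{key} follows.
\end{proof}

\begin{proposition}\label{err}
$\|\F(V+W)\|_*=O(\delta)$.
\end{proposition}

\begin{proof}
Take $\phi=W$ in \eqref{Fphi}. We have $\widetilde Ke^W-K_*=O(|q|+|W|)$ and $\widetilde he^\frac W2-h_*=g+O(|W|)$. By \eqref{key}, the term with $g$ cancels the gradient term up to $O(\delta\|\zeta\|)$. The other terms are bounded by $C\left(\|q\|_{L^{3/2}(\D)}+|W|_2\right)\|\zeta\|=O(\delta\|\zeta\|)$.
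\end{proof}

\medskip

\section{The linear theory}\label{s3}

Consider the operator $\mathcal L:H^1\to(H^1)^*$ given by
$$\mathcal L\phi[\zeta]:=\int_\D\left(\langle\nabla\phi,\nabla\zeta\rangle-2K_*e^V\phi\zeta\right)+\int_{\partial\D}\left(\langle c(\phi),z\rangle-\frac{h_*}m\phi\right)\zeta.$$
Here we also allow $(a,\e)=(1,0)$, in which case $V=V_0$ and we write $\mathcal L_0$. The next lemma is a form of the non-degeneracy of $V$ stated in \cite[Section 2.1]{jlmr}. We include a direct proof.

\begin{lemma}\label{lin}
The operator $\mathcal L$ is an isomorphism. The complex-valued function $\Z:=mze^\frac V2$ satisfies
\begin{equation}\label{eqZ}
-\Delta\Z=2K_*e^V\Z\quad\hbox{in}\;\D,\qquad\Z=z,\quad\partial_\nu\Z=\frac{h_*}m\Z\quad\hbox{on}\;\partial\D.
\end{equation}
\end{lemma}

\begin{proof}
Let a dot stand for $r\frac d{dr}$, and let $\psi(r):=\frac{\lambda^2-K_*r^2}{\lambda^2+K_*r^2}$. Then $\dot\psi=\psi^2-1=-K_*r^2e^V$ and $\psi(1)=h_*/m$. For $\phi=y(r)e^{\pm in\theta}$, $n\ge0$, the equation $-\Delta\phi=2K_*e^V\phi$ reads $\ddot y=(n^2+2\dot\psi)y$. Since $\ddot\psi=2\psi\dot\psi$, it is solved by
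$$y_n:=r^n(n+\psi),\qquad\hbox{for which}\qquad\dot y_n(1)-\frac{h_*}my_n(1)=n^2-1.$$
The indicial roots at $r=0$ are $\pm n$, so every bounded solution is a multiple of $y_n$. As $\Z=y_1e^{i\theta}/y_1(1)$, we obtain \eqref{eqZ}.

Suppose that $\mathcal L\phi=0$. Then $\phi$ is smooth on $\overline\D$, and its Fourier modes have the form $ty_n(r)e^{\pm in\theta}$ with $t\in\C$. The boundary condition gives $t(n^2-1)=0$ if $n\ne1$, and $ty_1(1)=t\lambda/m=0$ if $n=1$. Thus $\phi=0$. Since $\mathcal L$ is a compact perturbation of the Riesz isomorphism, it is invertible.
\end{proof}

\medskip

\section{The modified nonlinear problem}\label{s4}

\begin{proposition}\label{ift}
There is a ball $\mathcal B\subset H^1$ centered at $V_0$ such that, for $(a,\e)$ close to $(1,0)$, the map $\F$ has exactly one zero $v_{a,\e}$ in $\mathcal B$. It depends continuously on $a$, and $\phi:=v_{a,\e}-V$ satisfies, for every $p<\infty$,
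\begin{equation}\label{phi}
\|\phi-W\|=O(\delta),\qquad|\phi|_p=O(\delta),\qquad\|\phi\|=O(\sqrt\mu).
\end{equation}
\end{proposition}

\begin{proof}
Regard $\F$ as a function of $(v,\widetilde K,\widetilde h)\in H^1\times L^2(\D)\times L^2(\partial\D)$. It is of class $C^1$, it vanishes at $(V_0,K(1),h(1))$, and there $\partial_v\F=\mathcal L_0$. By Lemma \ref{lin} and the implicit function theorem, there are a ball $\mathcal B$ and a neighborhood $\mathcal U$ of $(K(1),h(1))$ such that, for data in $\mathcal U$, $\F$ has a unique zero in $\mathcal B$, continuous in the data. We choose them so small that $\mathcal L_0^{-1}\partial_v\F$ is within $\frac12$ of the identity on $\mathcal B\times\mathcal U$. Then
\begin{equation}\label{stab}
\|v-v'\|\le C\|\F(v)-\F(v')\|_*\qquad\forall v,v'\in\mathcal B.
\end{equation}
As $a\to1$, $f_a(z)\to1$ for every $z\ne-1$. By dominated convergence, $(K_\e\circ f_a,h_\e\circ f_a)$ belongs to $\mathcal U$ for $(a,\e)$ close to $(1,0)$, and it is continuous in $a$. This defines $v_{a,\e}$.

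By \eqref{wp}, $\|W\|=O(\sqrt\mu)\to0$, so $V+W\in\mathcal B$. The first bound in \eqref{phi} now follows from \eqref{stab} and Proposition \ref{err}. The other two follow from the first and \eqref{wp}.
\end{proof}

\medskip

\section{Estimate of the projection}\label{s5}

We first record the mean value formulas we need. Let $U$ be real, harmonic in $\D$ and continuous on $\overline\D$. Then $\int_0^{2\pi}U(re^{i\theta})e^{i\theta}d\theta=\pi r\nabla U(0)$. Since $\frac d{dr}(r^4e^V)=2\lambda r^3e^{\frac32V}$, we deduce
\begin{equation}\label{mean}
\int_{\partial\D}U\Z=\pi\nabla U(0),\qquad\int_\D Ue^V\Z=\pi m\nabla U(0)\int_0^1r^3e^{\frac32V}dr=\frac\pi{2\lambda m}\nabla U(0).
\end{equation}

\begin{proposition}\label{proj}
As $(a,\e)\to(1,0)$,
$$\frac{\lambda m}{1-|a|^2}\,c(v_{a,\e})=\nabla K_\e(a)+2\varphi_\e(a)\nabla H_\e(a)-(\kappa+o(1))\,\delta\log\frac1\delta.$$
\end{proposition}

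\begin{proof}
We test $\F(V+\phi)=0$ with the two components of $\Z$. Using \eqref{eqZ} to integrate by parts in \eqref{Fphi}, we find
$$\pi c(v_{a,\e})=2\int_\D\left(\widetilde Ke^\phi-K_*(1+\phi)\right)e^V\Z+\frac2m\int_{\partial\D}\left(\widetilde he^\frac\phi2-h_*\Big(1+\frac\phi2\Big)\right)\Z.$$
The two brackets equal $k+k\phi+O(\phi^2e^{|\phi|})$ and $g+\frac12g\phi+O(\phi^2e^{|\phi|})$. By \eqref{phi} and Lemma \ref{lq},
$$\big|\phi^2e^{|\phi|}\big|_1\le|\phi|_4^2\big|e^{|\phi|}\big|_2=O(\delta^2),\qquad\int_\D|k\phi|\le C\|q\|_{L^{3/2}(\D)}|\phi|_3=O(\delta^2).$$
As $\delta^2=o(\mu)$, we are left with three terms:
$$\pi c(v_{a,\e})=\underbrace{2\int_\D ke^V\Z}_{=:J_1}+\underbrace{\frac2m\int_{\partial\D}g\Z}_{=:J_2}+\underbrace{\frac1m\int_{\partial\D}g\phi\Z}_{=:J_3}+o(\mu).$$

For $J_1$, write the second order Taylor polynomial of $K_\e(a+w)-K_\e(a)$ as $P(w)+\frac14\Delta K_\e(a)|w|^2$, with $P$ harmonic. Then
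$$k=P(zq)+\frac14\Delta K_\e(a)|z|^2|q|^2+S.$$
The second derivatives of $K$ and $G$ are uniformly continuous, so for each $\sigma>0$ we have $|S|\le\sigma|q|^2+C_\sigma|q|^3$, with $C_\sigma$ independent of $(a,\e)$. Hence $\int_\D|S|=o(\mu)$ by Lemma \ref{lq}. The function $P(zq)$ is harmonic, and its gradient at $0$ is $(1-|a|^2)\nabla K_\e(a)$. We apply \eqref{mean} to it, and we apply \eqref{conc} to $\chi=|z|^2e^V\Z$, for which $\chi(-\xi)=-\xi/m^2$. Since $\xi\to1$,
$$J_1=\frac{\pi(1-|a|^2)}{\lambda m}\nabla K_\e(a)-\frac{\Delta K(1)}{2m^2}\mu+o(\mu).$$

Since $g$ is harmonic, \eqref{mean} gives $J_2$ exactly:
$$J_2=\frac{2\pi(1-|a|^2)}m\nabla H_\e(a).$$

For $J_3$ we use \eqref{key} with the two components of $\phi\Z$. By \eqref{phi}, $\|\phi\Z\|=O(\sqrt\mu)$, and $\nabla(\phi\Z)-\Z\nabla W=\Z\nabla(\phi-W)+\phi\nabla\Z$ is $O(\delta)$ in $L^2(\D)$. Therefore, by \eqref{wp} and by \eqref{conc} with $\chi=\Z$,
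$$J_3=\frac12\int_\D|\nabla W|^2\Z+O(\delta\sqrt\mu)=-\frac{2|\nabla H(1)|^2}{m^2}\mu+o(\mu).$$

It remains to add the three terms and to insert $\mu=(2\pi+o(1))(1-|a|^2)\delta\log\frac1\delta$, which is \eqref{mu}.
\end{proof}

\medskip

\section{The two-dimensional reduction: proof of Theorem \ref{main}}\label{s6}

By \eqref{crit}, the $C^1$ function $(a,\e)\mapsto\varphi_\e(a)$ has zero differential at $(1,0)$. Also, $\nabla K+2\varphi(1)\nabla H$ vanishes at $1$ and is differentiable there, and $a-1=i\eta+O(\delta+\eta^2)$. Hence, by \eqref{ab},
$$\nabla K_\e(a)+2\varphi_\e(a)\nabla H_\e(a)=\eta\alpha+\e\beta+O(\delta)+o(|\eta|+|\e|).$$
We introduce new parameters $s,d$ by
$$\eta=s\e,\qquad\delta\log\frac1\delta=d\e,\qquad0<\delta<\frac1e.$$
Proposition \ref{proj} becomes
\begin{equation}\label{red}
\frac{\lambda m}{\e(1-|a|^2)}\,c(v_{a,\e})=s\alpha+\beta-\kappa d+o(1)\qquad\hbox{as}\;\e\to0,
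\end{equation}
uniformly for bounded $(s,d)$ with $d\e>0$. So far \eqref{nondeg} has not been used.

By \eqref{nondeg}, the map $M(s,d):=s\alpha-\kappa d$ is a linear isomorphism from $\R^2$ onto $\C$, and $M(s_0,d_0)=-\beta$. Let $\e d_0>0$, and let $Q$ be the closed disk with center $(s_0,d_0)$ and radius $|d_0|/2$. On $Q$ the right-hand side of \eqref{red} is $M(s-s_0,d-d_0)+E_\e(s,d)$, where $E_\e$ is continuous and tends to $0$ uniformly. For small $\e$, the map $(s_0,d_0)-M^{-1}E_\e$ sends $Q$ into itself. By Brouwer's theorem it has a fixed point $(s_\e,d_\e)$, and $(s_\e,d_\e)\to(s_0,d_0)$.

The corresponding point $a=a_\e$ satisfies \eqref{rates} and $c(v_{a,\e})=0$. Thus $v:=v_{a,\e}$ solves \eqref{pv}, and $u_\e:=T_a^{-1}v$ solves \eqref{p}. Estimate \eqref{est1} is the first bound in \eqref{phi}.

To prove \eqref{est2} we use $a-1=O(|\e|)$, the $C^{1,\frac12}$ bounds, and \eqref{crit}, which gives in particular $|\nabla K(1)|=2\varphi(1)|\nabla H(1)|$. We obtain
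\begin{align*}
\|V-V_0\|&\le C\big(|K_\e(a)-K(1)|+|H_\e(a)-h(1)|\big)\le C\big(|\nabla H(1)||\e|+|\e|^\frac32\big),\\
\|W\|&\le C\big(\delta+|\nabla H_\e(a)|\sqrt\mu\big)\le C\big(\delta+|\nabla H(1)||\e|+|\e|^\frac32\big).
\end{align*}
Together with \eqref{est1}, this gives \eqref{est2}.

Finally, $v$ is bounded in $H^1$, so by \eqref{pv} $\Delta v$ and $\partial_\nu v$ are bounded in $L^2(\D)$ and $L^2(\partial\D)$. The Neumann Green function has only a logarithmic singularity, hence $v$ is bounded in $L^\infty(\D)$. Consequently
$$u_\e(z)=2\log\frac{1-|a_\e|^2}{|1-\overline{a_\e}z|^2}+O(1)\qquad\hbox{uniformly in}\;\overline\D.$$
So $u_\e(\xi_\e)\to+\infty$, while $u_\e\to-\infty$ locally uniformly in $\overline\D\setminus\{1\}$. The theorem is proved.\qed

\begin{remark}\label{compare}
The ansatz of \cite{bmp} uses the profile $V_\xi$ built from $K(\xi),h(\xi)$, and the harmonic function $W_\xi$ with $W_\xi(0)=0$ and $\partial_\nu W_\xi=2e^{V_\xi/2}(h\circ f_a-H(a))$. At $a=a_\e$, both $K_*-K(\xi)$ and $h_*-h(\xi)$ are $O(\delta+\e^2)=O(\delta)$, so $\|V-V_\xi\|=O(\delta)$. Moreover, $\partial_\nu W_\xi-\frac2mg$ is the trace of a harmonic function of size $O(|\e||q|)$, so \eqref{key} and \eqref{dual} give $\|W-W_\xi\|=O(\delta)$. Thus \eqref{est1} also holds with $V_\xi+W_\xi$ in place of $V+W$.
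\end{remark}

\medskip

\section{Appendix: regularity and sharpness}

The following lemma is needed only when $h''$ is not H\"older continuous.

\begin{lemma}\label{diff}
Let $h\in C^2(\partial\D)$ and suppose that the principal value $(-\Delta)^\frac12h'(1)$ exists. Then $\nabla H:\overline\D\to\C$ is differentiable at $1$, and $\frac d{d\theta}\partial_rH(e^{i\theta})\big|_{\theta=0}=(-\Delta)^\frac12h'(1)$.
\end{lemma}

\begin{proof}
The function $F:=iz\overline{\nabla H}=\partial_\theta H+ir\partial_rH$ is holomorphic in $\D$ and continuous on $\overline\D$. The real and imaginary parts of $B:=\partial_\theta F=izF'$ are the Poisson and the conjugate Poisson integral of $h''$. Since $h''$ is continuous, a classical theorem \cite[Chapter III, \S7]{z} states that
$$\mathrm{Im}\,B(r)+\frac1{2\pi}\int_{1-r<|\theta|<\pi}h''(e^{i\theta})\cot\frac\theta2\,d\theta\to0\qquad\hbox{as}\;r\to1.$$
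We integrate by parts; the boundary terms tend to $0$ because $h'$ is differentiable. This shows that $B(r)\to B_0:=h''(1)+i(-\Delta)^\frac12h'(1)$. Furthermore, $\mathrm{Re}\,B$ is uniformly continuous, so the interior gradient estimate for harmonic functions gives $(1-|w|)|B'(w)|\to0$ as $|w|\to1$.

Let $z=re^{i\theta}\to1$ in $\overline\D$, and put $t:=1-r+|\theta|=O(|z-1|)$. Let $\Gamma$ be the path going radially from $1$ to $1-t$, then along a circle to $(1-t)e^{i\theta}$, then radially to $z$. Integrating $B'$ along $\Gamma$ from the point $1-t$, we get
$$|B(w)-B_0|\le o(1)\left(1+\log\frac t{1-|w|}\right)\qquad\hbox{on}\;\Gamma.$$
The integral of the right-hand side over $\Gamma$ is $o(t)$. Hence
$$F(z)-F(1)=\int_\Gamma\frac{B(w)}{iw}dw=-iB_0(z-1)+o(|z-1|),$$
which gives both claims.
\end{proof}

The rest of this section is not used in the proof of Theorem \ref{main}. It justifies the two corrections described in the Introduction.

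\begin{proposition}\label{sharp}
Assume \eqref{pos} and \eqref{crit}. Along a sequence $\e\to0$, let $u_\e$ be any solutions of \eqref{p}, and let $a=(1-\delta)\xi\in\D$ be any points such that
\begin{equation}\label{weak}
\delta=O\left(\frac{|\e|}{\log\frac1{|\e|}}\right),\qquad\xi=1+O(|\e|),\qquad\rho:=\|T_au_\e-V_0\|\to0.
\end{equation}
\begin{enumerate}
\item If $\alpha_2=0$, then $\beta_2=0$.
\item If \eqref{nondeg} holds and $\nabla H(1)\ne0$, then $\rho\ge C^{-1}|\e|\big(\log\frac1{|\e|}\big)^{-\frac12}$ for small $\e$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first move $a$ slightly so that $c(T_au_\e)=0$. For $|b|\le\frac12$ we have $c(T_bV_0)=c(-4\log|1+\overline bz|)=-4b$, and therefore $c(T_bT_au_\e)=-4b+O(\rho)$. By Brouwer's theorem this vanishes at some $b=O(\rho)$, and then $\|T_bT_au_\e-V_0\|=O(\rho)$. Now $f_a\circ f_b$ is a rotation followed by $f_{a'}$, where $a':=f_a(b)=a+O(\delta\rho)$. Since $V_0$ is radial, it follows that $c(T_{a'}u_\e)=0$ and $\|T_{a'}u_\e-V_0\|=O(\rho)$. The point $a'$ still satisfies the first two conditions in \eqref{weak}, and we rename it $a$.

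By the uniqueness in Proposition \ref{ift}, $T_au_\e=v_{a,\e}$. The parameters $s,d$ are bounded, so \eqref{red} gives $s\alpha+\beta-\kappa d\to0$. The imaginary part of this relation proves (1).

In case (2) it gives $d\to d_0\ne0$, so $\sqrt\mu$ is comparable to $|\e|\big(\log\frac1{|\e|}\big)^{-\frac12}$. The function $V-V_0$ is radial and $W$ has zero mean on every circle $|z|=r$, so their gradients are orthogonal in $L^2(\D)$. By \eqref{phi} and \eqref{wp},
$$C\rho\ge\|\nabla(v_{a,\e}-V_0)\|_{L^2(\D)}\ge\|\nabla W\|_{L^2(\D)}-C\delta=\left(\frac2m|\nabla H(1)|+o(1)\right)\sqrt\mu,$$
which proves (2).
\end{proof}

\begin{example}\label{ex}
Write $z=x+iy$ and take, for $\sigma\in\{0,1\}$,
$$K=4(1-x)+\sigma y^2,\qquad h=x,\qquad G=x-1+y,\qquad I=0.$$
Then $H=x$ and $\varphi(1)=2$, conditions \eqref{pos} and \eqref{crit} hold, and
$$\Delta K(1)+4|\nabla H(1)|^2=2\sigma+4,\qquad2K(1)+\varphi(1)h(1)=2,\qquad\alpha=2\sigma i,\qquad\beta=1+i.$$
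Mixing Cartesian derivatives of $K$ with angular derivatives of $h$ would give $(2\sigma-4)i$ instead of $\alpha$.

For $\sigma=1$, all the hypotheses of \cite[Theorem 1.1]{bmp} hold in either reading. By Proposition \ref{sharp}(2), no solutions satisfy \eqref{weak} with $\rho=O\big(|\e|/\log\frac1{|\e|}\big)$.

For $\sigma=0$, those hypotheses hold in the mixed reading, but $\alpha_2=0\ne\beta_2$. By Proposition \ref{sharp}(1), no solutions satisfy \eqref{weak} at all.
\end{example}

\end{document}
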